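# A short proof of compactness and convergence for the mean field type flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castéras proved that the mean field type flow on a closed surface exists for all time, and that it converges when $\rho\notin 8\pi\mathbb N$ and its energy stays bounded below. The core of his proof is a quantization theorem for a perturbed Liouville equation. We give short proofs of these results at full strength. Quantization follows from one pointwise inequality, obtained by comparing Green's formula at an arbitrary point and at the nearest peak. This replaces the analysis of necks and of clusters of bubbles. The estimates for the flow then reduce to two applications of the maximum principle.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian surface. We write $|M|$ for its area, $|x-y|$ for the distance, $B(x,s)$ for balls and $\bar u$ for the mean of $u$. Integrals are over $M$ unless stated otherwise, and $\mathbb N=\{1,2,\dots\}$.

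Let $\rho\in\mathbb R$ and $Q\in C^\infty(M)$ with $\int Q=\rho$. The mean field type flow is

$$
\partial_t e^v=\Delta v-Q+\rho\frac{e^v}{\int e^v},\qquad v(0)=v_0 . \tag{1}
$$

Its stationary points solve the mean field type equation $-\Delta v+Q=\rho e^v/\int e^v$. Its energy is

$$
J(v)=\frac12\int|\nabla v|^2+\int Qv-\rho\log\int e^v .
$$

We prove the main results of Castéras [3], numbered 0.1, 0.2 and 0.5 in the arXiv version.

**Theorem 1 (existence and convergence).** *Let $v_0\in C^{2+\alpha}(M)$, $0<\alpha<1$.*

*(a) Problem (1) has a unique solution $v\in C^{2+\alpha,1+\alpha/2}_{\rm loc}(M\times[0,\infty))$.*

*(b) Suppose that $\rho<8\pi$, or that $\rho\notin8\pi\mathbb N$ and $\inf_t J(v(t))>-\infty$. Then, as $t\to\infty$, $v(t)$ converges in $C^\infty(M)$, and hence in $H^2(M)$, to a smooth stationary point.*

**Theorem 2 (compactness).** *Let $\rho>0$ and $Q_0,h_n\in C^0(M)$, and let $v_n\in H^2(M)$ satisfy*

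$$
-\Delta v_n=Q_0+(\rho+h_n)e^{v_n},\qquad \int e^{v_n}=1,\qquad \int h_n^2e^{v_n}\to0 . \tag{2}
$$

*If $(v_n)$ is unbounded in $H^2(M)$, then $\rho=8\pi k$ for some $k\in\mathbb N$. In that case, along a subsequence, there are points $x_n^1,\dots,x_n^k$ and radii $R_n^i\to0$ such that*

1. *$\int_{B(x_n^i,2R_n^i)}e^{v_n}\to 8\pi/\rho$ for each $i$;*
2. *$R_n^i/|x_n^i-x_n^j|\to0$ for $i\ne j$;*
3. *$\int_{M\setminus\bigcup_iB(x_n^i,2R_n^i)}e^{v_n}\to0$.*

*Moreover, the scales $r_n^i=e^{-v_n(x_n^i)/2}$ tend to $0$, and*

$$
e^{v_n(x)}\le C\sum_{i=1}^k\frac{r_n^i}{|x-x_n^i|^3}\qquad\text{for all }x\in M. \tag{3}
$$

The other two theorems of [3] are deduced in Section 5.

### Previous proofs

For $h_n=0$, quantization is due to Brezis–Merle [1], Li–Shafrir [13] and Li [12].

Castéras [3] proved Theorem 2, without (3), under the extra hypothesis $(\rho+h_n)e^{v_n}\ge-C$. Following Malchiodi [16], he uses a Brezis–Merle alternative and an integral Harnack inequality. He then sums over dyadic annuli, argues by induction over clusters of bubbles, and uses these neck estimates again to show that all bubbles have been found. For the flow he proves successive $H^1$, $H^2$ and Hölder estimates, a lower curvature bound, and the decay of $\int v_t^2e^v$.

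Several later papers treat related quantization problems:

- Fardoun–Regbaoui [8] treat the fourth-order analogue, again through an integral Harnack inequality. Their inequality only requires the negative part of the right-hand side to tend to zero in $L^1$.
- Chen–Li–Wu [5] prove an area identity for curvature bounded away from zero, using bubble trees and a three-circle lemma.
- Malchiodi–Malizia–Martinazzi [18] prove quantization for errors tending to zero in $H^{-1}$. They use gradient estimates, dyadic neck estimates and induction on a tree of clusters. Their hypothesis differs from (2), and we do not reprove their theorem.

Later work on the flow and its variants [11, 15, 22] concerns chiefly the first critical parameter. In [15, 22], global existence again rests on $H^1$ and $H^2$ estimates.

### What is new

The contribution is the proof. Estimate (3) is obtained in a single step, from Green's formula and the triangle inequality. It holds whatever the relative positions and sizes of the bubbles, and integrating it gives the quantization. We therefore need no Brezis–Merle alternative, decomposition into annuli, cluster analysis, or separate argument against residual mass.

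The proof does not use Castéras's sign hypothesis, which agrees with what [8] suggests. His curvature estimate for the flow is therefore not needed. Two barriers replace his other estimates for the flow, and the energy identity is the only integral estimate in time that remains.

Several ingredients are borrowed:

- The selection of peaks is standard; see [13, 7, 19], where it is followed by a neck analysis.
- The proof of (3) is a pointwise relative of the integral Harnack inequalities of [3, 8, 16], which also come from Green's formula.
- Lemma 3 is a special case of Chen–Li's theorem [4]. We prove it by a known symmetrization argument (compare [20]).
- Adding a multiple of the potential in Lemma 5 is a familiar device from the Kähler–Ricci flow [2].

## 2. Standard tools

Besides Sobolev embedding and linear elliptic regularity, the proofs of Theorems 1 and 2 use the following classical facts.

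**Green's formula** [23, Ch. 4]. For $u\in H^2(M)$,
$$u(x)-\bar u=\int G(x,y)(-\Delta u)(y)\,dy,\qquad G(x,y)=-\tfrac1{2\pi}\log|x-y|+O(1).$$

**Harnack's inequality** [10, Theorems 8.17, 8.18]. If $w\ge0$ is an $H^2$ function on a disc $B_{2R}\subset\mathbb R^2$, then
$$\sup_{B_R}w\le C_R\big(w(0)+\|\Delta_\gamma w\|_{L^2(B_{2R})}\big),$$
uniformly for metrics $\gamma$ close to the Euclidean one.

**The Moser–Trudinger inequality** [9]. For $u\in H^1(M)$, $\log\int e^{u-\bar u}\le\frac1{16\pi}\int|\nabla u|^2+C$.

**Parabolic theory** [14]. We use short-time existence, continuous dependence on the data, the comparison principle, and the Krylov–Safonov and Schauder estimates.

**The Łojasiewicz–Simon inequality** [21, Theorem 3]. Let $w$ be a smooth critical point of the analytic functional $F(u)=\int(\frac12|\nabla u|^2+Qu-\rho e^u)$. There is $\theta\in(0,\frac12)$ such that
$$|F(u)-F(w)|^{1-\theta}\le C\|\Delta u-Q+\rho e^u\|_{L^2}$$
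for all $u$ in a $C^3$ neighbourhood of $w$. As in [3], Simon's work serves only to pass from convergence along a sequence of times to full convergence.

We also need the mass of a single bubble.

**Lemma 3.** *Let $U\in C^\infty(\mathbb R^2)$ be bounded above, with $-\Delta U=e^U$ and $m=\int_{\mathbb R^2}e^U<\infty$. Then $m=8\pi$.*

*Proof.* In this proof, integrals are over $\mathbb R^2$. The function
$$W(z)=\frac1{2\pi}\int\log\frac{|z-y|}{1+|y|}\,e^{U(y)}dy$$
satisfies $\Delta W=e^U$ and $W\le \frac m{2\pi}\log(1+|z|)$. So $U+W$ is harmonic with a logarithmic upper bound, and hence constant. Therefore
$$\nabla U(z)=-\frac1{2\pi}\int\frac{z-y}{|z-y|^2}e^{U(y)}dy.$$
For a smooth compactly supported vector field $X$, integrate by parts and symmetrize in $z,y$:
$$
\int e^U\operatorname{div}X=\frac1{4\pi}\iint\frac{(X(z)-X(y))\cdot(z-y)}{|z-y|^2}\,e^{U(z)+U(y)}\,dz\,dy .
$$
Take $X=\chi(z/R)z$, where $\chi$ is a cutoff equal to $1$ near $0$. These fields are uniformly Lipschitz. As $R\to\infty$, dominated convergence gives $2m=m^2/4\pi$. ∎

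## 3. Proof of Theorem 2

Put $f_n=(\rho+h_n)e^{v_n}$ and $d\mu_n=\rho e^{v_n}dV$. By (2) and Cauchy–Schwarz,

$$
\mu_n(M)=\rho,\qquad \int|h_n|e^{v_n}\to0,\qquad \int f_n^2e^{-v_n}\le C. \tag{4}
$$

Suppose the $v_n$ are uniformly bounded above. Then $\Delta v_n$ is bounded in $L^2$, so $v_n-\bar v_n$ is bounded in $H^2\subset C^0$. The condition $\int e^{v_n}=1$ then bounds $\bar v_n$, so $(v_n)$ is bounded in $H^2$.

We may therefore assume that $\max v_n\to\infty$. We pass to subsequences without relabelling.

### Step 1. A peak has mass $8\pi$

Call a sequence of points $p_n$ a *peak* if its scale $r_n=e^{-v_n(p_n)/2}$ tends to $0$ and, for each fixed $R$,

$$
e^{v_n}\le 4r_n^{-2}\quad\text{on }B(p_n,Rr_n)\quad\text{for all large }n. \tag{5}
$$

We claim that, along a subsequence,

$$
\lim_{R\to\infty}\lim_{n\to\infty}\mu_n(B(p_n,Rr_n))=8\pi. \tag{6}
$$

Let $U_n(z)=v_n(\exp_{p_n}(r_nz))+2\log r_n$. In these coordinates the metrics $g_n=r_n^{-2}g$ converge locally smoothly to the Euclidean metric, and
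$$-\Delta_{g_n}U_n=\rho e^{U_n}+h_ne^{U_n}+r_n^2Q_0,\qquad U_n(0)=0.$$
On each fixed disc, $e^{U_n}\le4$ for large $n$. On that disc, $\int h_n^2e^{2U_n}dV_{g_n}\le4\int_Mh_n^2e^{v_n}\to0$. So the last two terms of the equation tend to $0$ in $L^2_{\rm loc}$.

Harnack's inequality for $\log4-U_n$ bounds $U_n$ in $L^\infty_{\rm loc}$, and hence in $H^2_{\rm loc}$. A subsequence converges locally uniformly to a function $U\le\log4$ with $-\Delta U=\rho e^U$ and $\int_{\mathbb R^2}e^U\le1$. This limit is smooth, and Lemma 3 applied to $U+\log\rho$ gives (6).

### Step 2. Choosing the peaks

Suppose we have $k\ge0$ peaks $x_n^i$, with scales $r_n^i$, which satisfy (6) and

$$
|x_n^i-x_n^j|/r_n^i\to\infty\qquad(i\neq j). \tag{7}
$$

Put $d_n(x)=\min_i|x-x_n^i|$, with $d_n\equiv1$ if $k=0$. Let $\Lambda_n=\max_M d_ne^{v_n/2}$. If $\Lambda_n$ is bounded, stop.

Otherwise we may assume $\Lambda_n\to\infty$. Let $p_n$ attain the maximum and put $r_n=e^{-v_n(p_n)/2}$. Then $d_n(p_n)=\Lambda_nr_n$, so $r_n\to0$. On $B(p_n,\Lambda_nr_n/2)$ we have $d_n\ge\Lambda_nr_n/2$, and therefore $e^{v_n/2}\le2/r_n$. Thus $p_n$ is a peak, and by Step 1 we may assume that it satisfies (6).

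Adding this peak preserves (7). Indeed, $|p_n-x_n^i|/r_n\ge\Lambda_n\to\infty$. Also, for fixed $R$ and large $n$, (5) gives $d_ne^{v_n/2}\le2R<\Lambda_n$ on $B(x_n^i,Rr_n^i)$, so $p_n$ lies outside that ball.

By (7), for fixed $R$ the balls $B(x_n^i,Rr_n^i)$ are eventually disjoint. So (6) gives $8\pi k\le\rho$ at every stage. The process therefore stops, with $k\ge1$ and

$$
d_n^2\,e^{v_n}\le C\quad\text{on }M. \tag{8}
$$

### Step 3. Comparison with the nearest peak

By (4) and (6), we can fix $R\ge1$ such that, for all large $n$ and all $i$,

$$
\mu_n(B(x_n^i,Rr_n^i))\ge7\pi,\qquad\int|h_n|e^{v_n}\le\pi. \tag{9}
$$

Take $n$ large and drop it from the notation. Given $x\in M$, let $p$ be the nearest of the points $x^i$, let $r$ be its scale, and let $d=|x-p|$. We show that

$$
e^{v(x)}\le Cr/d^3, \tag{10}
$$

with $C$ independent of $n$ and $x$. This implies (3).

For $d\le r$, (10) follows from (8). So let $d>r$, and put $\ell=\log(d/r)>0$. Since $Q_0$ is bounded and $\|f\|_{L^1}\le C$, Green's formula gives
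$$
2\pi\big(v(x)-v(p)\big)=\int\log\frac{|p-y|}{|x-y|}\,f(y)\,dy+O(1).
$$

We first truncate the two singularities. Let $(z,s)$ be $(p,r)$ or $(x,d/2)$. By (5) or (8) respectively, $e^v\le Cs^{-2}$ on $B(z,s)$. Hence $\|f\|_{L^2(B(z,s))}\le C/s$ by (4). Since balls of radius $t$ have area at most $Ct^2$, Cauchy–Schwarz gives
$$
\int_{B(z,s)}\log\frac s{|z-y|}\,|f(y)|\,dy\le Cs\cdot\frac Cs=O(1).
$$
Consequently

$$
2\pi\big(v(x)-v(p)\big)=\int Kf+O(1),\qquad K(y)=\log\frac{\max\{|p-y|,\,r\}}{\max\{|x-y|,\,d/2\}}. \tag{11}
$$

Write the last fraction as $a/b$. The triangle inequality gives $a\le b+d\le3b$ and $b\le a+d\le2(d/r)a$. On $B(p,Rr)$ we also have $a/b\le 2Rr/d$. Thus
$$
-\ell-\log2\le K\le\log3\ \text{ on }M,\qquad K\le-\ell+\log(2R)\ \text{ on }B(p,Rr).
$$
Together with (9), these bounds give
$$
\int Kf=\int K\,d\mu+\int Khe^v\le(-7\pi\ell+C)+(\pi\ell+C).
$$
By (11), $v(x)\le v(p)-3\ell+C$. Since $e^{v(p)}=r^{-2}$, this is (10).

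### Step 4. Integration

Since $\int_{M\setminus B(z,s)}|x-z|^{-3}dx\le C/s$, estimate (3) gives

$$
\mu_n\Big(M\setminus\bigcup_iB(x_n^i,Lr_n^i)\Big)\le C/L\qquad\text{for every }L>0. \tag{12}
$$

Let $n\to\infty$ and then $L\to\infty$. By (6) and (7), $\rho=8\pi k$.

By (7), we can choose $L_n\to\infty$ so slowly that the radii $R_n^i=L_nr_n^i$ tend to $0$ and satisfy assertion 2. Assertion 3 is (12) with $L=2L_n$.

Finally, the $k$ balls $B(x_n^i,2R_n^i)$ are eventually disjoint. By (6), the $\mu_n$-mass of each has lower limit at least $8\pi$. The total mass is $8\pi k$, so each of these masses tends to $8\pi$. This is assertion 1. ∎

## 4. Proof of Theorem 1

Integrating (1) shows that $a=\int e^{v(t)}$ is constant. The function $v(at)-\log a$ solves the same equation, and $J$ is unchanged by adding constants. So we may assume $\int e^{v_0}=1$. Then (1) is equivalent to the local equation

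$$
v_t=e^{-v}(\Delta v-Q)+\rho. \tag{13}
$$

Indeed, along (13) the mass $m=\int e^v$ obeys $m'=\rho(m-1)$, and so stays equal to $1$.

Equation (13) has a unique maximal solution in $C^{2+\alpha,1+\alpha/2}_{\rm loc}(M\times[0,T))$, where $T\le\infty$. It is smooth for $t>0$, and

$$
\frac d{dt}J(v(t))=-\int v_t^2e^v. \tag{14}
$$

If $v$ is bounded, then (13) is uniformly parabolic with bounded coefficients. The Krylov–Safonov estimate, followed by the Schauder estimates, then gives:

**(P)** *If $v$ is bounded on $M\times[0,T)$, then all its derivatives are bounded on $M\times[\tau,T)$ for each $\tau\in(0,T)$. In particular, $T=\infty$.*

Let $\psi$ solve $\Delta\psi=Q-\rho/|M|$ with $\min\psi=0$, and put $\rho^+=\max\{\rho,0\}$.

**Lemma 4.** *For $0\le s\le t<T$,*
$$\max v(t)\le\max v(s)+\rho^+(t-s)+\max\psi.$$

*Proof.* Let $V=\psi+\max v(s)+\rho^+(t-s)$. Since $\int e^{v(s)}=1$, we have $e^V\ge1/|M|$. Hence
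$$e^{-V}(\Delta V-Q)+\rho=\rho\big(1-e^{-V}/|M|\big)\le\rho^+=V_t.$$
So $V$ is a supersolution of (13), and $V\ge v$ at time $s$. The comparison principle gives $v\le V$. ∎

**Lemma 5.** *If $v$ is bounded above on $M\times[0,T)$, where $T\le\infty$, then it is bounded below there.*

*Proof.* Let $\phi(t)$ be the solution of $\Delta\phi=e^v-1/|M|$ with mean zero. By Green's formula, $|\phi|\le C$. Moreover,
$$\Delta\phi_t=\Delta v-Q+\rho e^v=\Delta(v-\psi+\rho\phi).$$
Since $\bar v\le C$, it follows that
$$\phi_t=v-\bar v-\psi+\bar\psi+\rho\phi\ge v-C.$$
Put $A=|M|(1+\max|Q|)$ and $w=v+A\phi$. Then
$$
w_t-e^{-v}\Delta w=\Big(\frac A{|M|}-Q\Big)e^{-v}+\rho-A+A\phi_t\ \ge\ e^{-v}+Av-C.
$$
Consider a minimum point of $w$ on $M\times[0,T']$, where $T'<T$. If it occurs at a positive time, the left side is at most $0$ there, which forces $v\ge-C$ at that point. If it occurs at time $0$, then $v\ge\min v_0$ there. Since $\phi$ is bounded, $w$ and hence $v$ are bounded below independently of $T'$. ∎

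**Proof of (a).** If $T<\infty$, Lemmas 4 and 5 show that $v$ is bounded. This contradicts (P). ∎

**Proof of (b).** We first show that $v$ is bounded above. For $\rho\le0$, this is Lemma 4 with $s=0$.

For $\rho>0$, the energy is bounded below along the flow. This is the hypothesis if $\rho>8\pi$. If $\rho<8\pi$, the Moser–Trudinger and Poincaré inequalities give
$$J(v)\ge\Big(\frac12-\frac\rho{16\pi}\Big)\|\nabla v\|_{L^2}^2-C\|\nabla v\|_{L^2}-C.$$
By (14), there are therefore times $t_n\in[n,n+1]$ with

$$
\int v_t(t_n)^2e^{v(t_n)}\to0. \tag{15}
$$

The functions $v_n=v(t_n)$ satisfy (2) with $Q_0=-Q$ and $h_n=-v_t(t_n)$. Since $\rho\notin8\pi\mathbb N$, Theorem 2 gives $\max v(t_n)\le C$. As $t_{n+1}-t_n\le2$, Lemma 4 bounds $v$ above for all time.

In all cases, Lemma 5 and (P) now show that $\{v(t):t\ge1\}$ is precompact in $C^\infty(M)$. In particular the energy is bounded, so times satisfying (15) also exist when $\rho\le0$. Along a subsequence, $v(t_n)$ converges smoothly to a stationary point $v_\infty$ with $\int e^{v_\infty}=1$.

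We finish with Simon's argument. The function $E(t)=J(v(t))-J(v_\infty)$ decreases to $0$. If it vanishes at some time, then by (14) the flow is stationary from then on. So assume $E>0$.

Since the mass is $1$, we have $E(t)=F(v(t))-F(v_\infty)$. By precompactness, $v(t)$ is $C^3$-close to $v_\infty$ whenever it is sufficiently $L^2$-close and $t\ge1$. The Łojasiewicz–Simon inequality therefore gives $\varepsilon>0$ such that $E^{1-\theta}\le C\|v_t\|_{L^2}$ whenever $t\ge1$ and $\|v(t)-v_\infty\|_{L^2}\le\varepsilon$. At such times, (14) yields
$$-\frac d{dt}E^\theta=\theta E^{\theta-1}\int v_t^2e^v\ge c\|v_t\|_{L^2}$$
for a constant $c>0$.

The numbers $\varepsilon_n=\|v(t_n)-v_\infty\|_{L^2}+E(t_n)^\theta/c$ tend to $0$. Take $n$ with $\varepsilon_n<\varepsilon$. Integrating from $t_n$ gives $\|v(t)-v_\infty\|_{L^2}\le\varepsilon_n$ for as long as this distance stays at most $\varepsilon$, and hence for all $t\ge t_n$. Thus $v(t)\to v_\infty$ in $L^2$, and by precompactness in $C^\infty$. ∎

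## 5. The remaining results of Castéras

The following are Theorems 0.4 and 0.3 of [3]. For $\rho<8\pi$, the latter is already contained in Theorem 1.

**Corollary 6.** *Let $\rho>8\pi$ and $\rho\notin8\pi\mathbb N$.*

*(a) There is $C=C(M,Q,\rho)$ such that $J(v_0)\le-C$ implies $J(v(t))\to-\infty$.*

*(b) For some $v_0\in C^\infty(M)$, the energy stays bounded below and the flow converges.*

*Proof.* (a) By Theorem 2 with $h_n=0$, the stationary points of mass $1$ form a bounded subset of $H^2$. So $J\ge-C_0$ at all stationary points, for some $C_0\ge0$. If $J(v(t))$ does not tend to $-\infty$, Theorem 1 gives $J(v_0)\ge J(v_\infty)\ge-C_0$. Take $C=C_0+1$.

(b) As in [3], we use the known topology of low sublevels [6, 17]. The substitution $v=u+\psi$ turns $J$, up to a constant, into the functional studied there. Those papers provide a number $L$ and a compact non-contractible space $\Sigma$, the formal barycentres of order $\lfloor\rho/8\pi\rfloor$, with the following property. If $\Omega=\{J<-L\}\subset H^1(M)$, there are continuous maps $\Phi:\Sigma\to\Omega$ and $\Psi:\Omega\to\Sigma$ with $\Psi\circ\Phi$ homotopic to the identity.

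In particular, $\Phi$ is not null-homotopic in $\Omega$. Since $\Omega$ is open, we may replace $\Phi$ by $e^{\delta\Delta}\Phi$ for small $\delta>0$, and so assume that $\Phi$ is continuous into $C^\infty(M)$.

Let $S_t$ be the solution map of (1), and let $Z$ be the compact cone $\{s\Phi(\sigma):0\le s\le1,\ \sigma\in\Sigma\}$. Suppose that $J(S_tu)\to-\infty$ for every $u\in Z$. The sets $\{u\in Z:S_tu\in\Omega\}$ are open in $Z$, increase with $t$, and cover $Z$. Hence $S_\tau Z\subset\Omega$ for some $\tau$.

Within $\Omega$, the flow then deforms $\Phi$ to $S_\tau\Phi$, and the maps $S_\tau(s\Phi)$ deform this to a constant. This is a contradiction. So the energy stays bounded below for some $v_0\in Z$, and Theorem 1 applies. ∎
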